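\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\def \bC {\mathbb C}
\def \bD {\mathbb D}
\def \bR {\mathbb R}
\def \fa {\mathfrak a}
\def \fg {\mathfrak g}
\def \fh {\mathfrak h}
\def \fk {\mathfrak k}
\def \fl {\mathfrak l}
\def \fm {\mathfrak m}
\def \fn {\mathfrak n}
\def \fp {\mathfrak p}
\def \fr {\mathfrak r}
\def \fs {\mathfrak s}
\def \fv {\mathfrak v}
\def \fS {\mathfrak S}
\def \fU {\mathfrak U}
\def \ph {\varphi}
\def \om {\omega}
\def \lan {\langle}
\def \ran {\rangle}
\def \inv {^{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Commutative triples, polarizations and Gelfand pairs}
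\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group, $K$ a compact subgroup with $G/K$ connected, and
$\tau\in\widehat K$. We give a short and complete proof of the theorem of Ricci
and Samanta: the triple $(G,K,\tau)$ is commutative exactly when the invariant
differential operators on the bundle $E_\tau$ commute, and in that case $(G,K)$
is a Gelfand pair. The passage from $\tau$ to the trivial representation is made
by constructing characters from complex polarizations. The last assertion is
then extended to locally compact groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a compact subgroup of a Lie group $G$, and $(\tau,V_\tau)$ an
irreducible unitary representation of $K$. One calls $(G,K,\tau)$ a
{\it commutative triple} when the integrable functions $F:G\to\End(V_\tau)$ with
\begin{equation}\label{equivariance}
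F(k_1xk_2)=\tau(k_2)\inv F(x)\tau(k_1)\inv\qquad(k_1,k_2\in K)
\end{equation}
commute under convolution. For trivial $\tau$ this is the definition of a
Gelfand pair.

Thomas \cite{T} and Helgason \cite{H} characterized connected Gelfand pairs by
the commutativity of their invariant differential operators, and Deitmar \cite{D}
treated the bundles $E_\tau=G\times_\tau V_\tau$ over symmetric spaces. The
general result is due to Ricci and Samanta \cite[Thm.~3.1, Cor.~3.3]{RS}:
{\it for $G/K$ connected, $(G,K,\tau)$ is commutative if and only if the algebra
$\bD(E_\tau)$ of invariant differential operators is commutative, and then
$(G,K)$ is a Gelfand pair and $G$ is unimodular}. This is the theorem we prove.

The second half is the harder one. In \cite{RS} it is obtained in a few lines:
certain operators commute on sections of $E_\tau$, and it is inferred that they
commute on functions on $G/K$. This inference needs a proof. An element $Z$ of the
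Lie algebra $\fk$ acts as $-d\tau(Z)$ on sections and as $0$ on functions, so the
two commutators have only their leading terms in common. For instance, if $G$ is the
Heisenberg group with compact center $K$, the two horizontal vector fields commute
on $G/K$, but on no $E_\tau$ with $\tau$ nontrivial. What the argument does give is
that the invariant {\it symbols} Poisson-commute. That this forces the operators on
$G/K$ to commute is a theorem of Rybnikov, to which the whole paper \cite{R} is
devoted. The only complete earlier proof known to us is thus \cite{RS} followed by
\cite{R}.

We use no result of either paper. The step from symbols to operators rests on the
following observation. Let $\xi\in\fg^*$ vanish on $\fk$, and let $\fh$ be a
subalgebra of $\fg_\bC$ with
\begin{equation}\label{transversal}
\xi([\fh,\fh])=0,\qquad \fh+\fk_\bC=\fg_\bC.
\end{equation}
Then $\fh$ gives characters $\ph_t$ of the algebra of invariant operators on $G/K$,
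depending polynomially on $t$, whose leading term is the principal symbol at
$\xi$. Characters vanish on commutators, so it is enough to find $\fh$ for a dense
set of $\xi$. After a change of real form, $\fh$ is obtained by diagonalizing two
skew-symmetric matrices. Besides textbook facts on Lie algebras and compact groups,
the proof needs only the density of real-analytic functions, which is also used
in \cite{RS}.

The ingredients have precedents. Section \ref{sect:diffop} is the Taylor series
argument of \cite{T,H,RS}. By applying it to mean value operators on sections, we
dispense with the scalar-valued picture and with Minemura's description of
$\bD(E_\tau)$ \cite{M}. Lemma \ref{structure} is a small part of Vinberg's
structure theorem \cite[Thm.~5]{V}, cf.\ also \cite{B} and \cite[Sect.~1]{Y}, and
its proof is close to an argument of Gordon \cite{Go}. Positive polarizations come
from Auslander and Kostant \cite{AK}. Their transversality to Lagrangian orbits is
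familiar from the theory of multiplicity-free spaces of compact groups,
cf.\ \cite{GS}, and the $\ph_t$ are modeled on the Harish-Chandra homomorphism.
We have not met this combination in the literature. However, we know \cite{R} only
through its statement, and cannot exclude some overlap with its proof.

Section \ref{sect:diffop} contains the first half of the theorem. In Section
\ref{sect:weak} we pass to symbols, and in Section \ref{sect:pol} we construct
$\fh$ and conclude. Section \ref{sect:lc} is a complement. It answers, for $G/K$
connected, the question raised in \cite{RS} about groups which are not Lie groups.

\section{Commutative triples and differential operators}\label{sect:diffop}

Sections of $E_\tau$ are the functions $u:G\to V_\tau$ with
$u(gk)=\tau(k)\inv u(g)$. A kernel $F$ as in \eqref{equivariance} acts on them by
$$
u*F(g)=\int_GF(y\inv g)u(y)\,dy=\int_GF(x\inv)u(gx)\,dx,
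$$
and is determined by this action. The convolution of two kernels corresponds to
the composition of their actions. Haar measure is left-invariant on $G$ and
normalized on $K$.

Enveloping algebras $\fU(\cdot)$ and symmetric algebras $\fS(\cdot)$ have complex
coefficients. We regard $\fU=\fU(\fg)$ as the algebra of left-invariant
differential operators on $G$. Then $\bD(E_\tau)$ is the algebra of operators
induced on smooth sections by $(\fU\otimes\End(V_\tau))^K$, cf.\ \cite{W,RS}. It is
spanned by the averages
$$
(D\otimes B)^\natural=\int_K\Ad(k)D\otimes\tau(k)B\tau(k)\inv\,dk,
\qquad D\in\fU,\ B\in\End(V_\tau).
$$
Let $\bD_{K,\tau}(G)$ be the subalgebra induced by $\fU^K\otimes I$. Identity
components are written $G_e$, $K_e$.

\begin{theorem}\label{equivalence}
Among the conditions
\begin{enumerate}
\item[\rm(i)] the triple $(G,K,\tau)$ is commutative,
\item[\rm(ii)] the algebra $\bD(E_\tau)$ is commutative,
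\item[\rm(iii)] the algebra $\bD_{K,\tau}(G)$ is commutative,
\end{enumerate}
one always has {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $G/K$ is
connected, {\rm(ii)}$\Rightarrow${\rm(i)}. If $\tau$ is irreducible under $K_e$,
{\rm(iii)}$\Rightarrow${\rm(ii)}.
\end{theorem}

\begin{proof}
For $x\in G$ and $B\in\End(V_\tau)$, the mean value operator
$$
M_{x,B}u(g)=\int_K\tau(k)Bu(gkx)\,dk
$$
preserves continuous sections. If $\Phi\in C_c(G,\End(V_\tau))$, then
$$
\int_GM_{x,\Phi(x)}u\,dx=u*F,\qquad
F(x\inv)=\int_K\int_K\tau(k)\Phi(k\inv xk')\tau(k')\inv\,dk\,dk'.
$$
These $F$ are exactly the continuous compactly supported kernels satisfying
\eqref{equivariance}, which are dense among the integrable ones. Integrating in one
direction, and letting $\Phi$ tend to a point mass in the other, we see that (i)
holds if and only if the functions
$$
c(x,y)=[M_{x,B},M_{y,B'}]u(g)
$$
vanish for all $B,B',g$ and all continuous sections $u$. For smooth $u$ and
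$D,D'\in\fU$, differentiation under the integral sign gives
\begin{equation}\label{taylor}
D_xD'_y\,c(e,e)=\big[(D\otimes B)^\natural,(D'\otimes B')^\natural\big]u(g).
\end{equation}
Hence (i) implies (ii), which trivially implies (iii).

Assume (ii), with $G/K$ connected. If $u$ is real-analytic, so is $c$, and
\eqref{taylor} shows that $c=0$ on $G_e\times G_e$. On a second countable
real-analytic manifold, analytic functions are dense in the continuous ones for
locally uniform convergence, by the embedding theorem of \cite{Gr} and the
Weierstrass theorem. The projection $u\mapsto\int_K\tau(k)u(\,\cdot\,k)\,dk$ then
shows that analytic sections are dense in the continuous ones. So $c=0$ on
$G_e\times G_e$ for every continuous section. Since $G=G_eK$ and
$M_{xk,B}=M_{x,B\tau(k)\inv}$, we obtain (i).

Finally, let $\tau$ be irreducible under $K_e$. As $Zu=-d\tau(Z)u$ for $Z\in\fk$,
Burnside's theorem shows that each $B\in\End(V_\tau)$ acts on sections as some
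$D_B\in\fU(\fk)$. Then $(D\otimes B)^\natural$ acts as
$(DD_B\otimes I)^\natural$, so that $\bD(E_\tau)=\bD_{K,\tau}(G)$.
\end{proof}

The last hypothesis is implicit in \cite{RS}, where the identity
$\End(V_\tau)=d\tau(\fU(\fk))$ is used, and it cannot be dropped. Take $K=S_3$,
$G=K\ltimes\bR^2$, with both $\bR^2$ and $\tau$ the reflection representation. Then
$\fU$ is commutative. But $\bD(E_\tau)$ is the algebra of equivariant matrix
polynomials on $\bR^2$, and these take all values in $\End(V_\tau)$ at a point with
trivial stabilizer. This hypothesis plays no role in what follows.

\section{Weakly commutative pairs}\label{sect:weak}

We identify $\fS(\fg)$ with the polynomials on $\fg^*$, with Poisson bracket
$\{P,Q\}(\xi)=\xi([dP_\xi,dQ_\xi])$. Let $\fk^\circ\subset\fg^*$ be the annihilator
of $\fk$.

\begin{definition}
The pair $(\fg,K)$ is {\it weakly commutative} if $\{P,Q\}$ vanishes on $\fk^\circ$
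for all $P,Q\in\fS(\fg)^K$.
\end{definition}

\begin{proposition}\label{symbols}
If $(G,K,\tau)$ is a commutative triple, then $(\fg,K)$ is weakly commutative.
\end{proposition}

\begin{proof}
Let $P,Q\in\fS(\fg)^K$ be homogeneous of degrees $i,j\ge1$. Their symmetrizations
lie in $\fU^K$. The commutator $C$ of these has order at most $m=i+j-1$, with symbol
$\{P,Q\}$ in degree $m$, and it annihilates sections by Theorem \ref{equivalence}.
Given $\xi\in\fk^\circ$, take a smooth right-$K$-invariant function $f$ with
$f(e)=0$, $df_e=\xi$, and a smooth section $u$ with $u(e)\ne0$. Then
$$
0=C(f^mu)(e)=m!\,\{P,Q\}(\xi)\,u(e).\qedhere
$$
\end{proof}

Our aim is to deduce from weak commutativity that
\begin{equation}\label{aim}
[\fU^K,\fU^K]\subset\fU\,\fk.
\end{equation}
This is a question about Lie algebras. Up to Theorem \ref{rybnikov} included, $\fg$
is a real Lie algebra, $\fk$ is a subalgebra, and $K$ is a compact group of
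automorphisms of $\fg$ which preserves $\fk$ and has Lie algebra $\ad\fk$. In the
application this group is $\Ad(K)$.

Let $\fn$ be the largest nilpotent ideal of $\fg$. Call the pair {\it reduced} if
$\fn\cap\fk=0$ and all simple ideals of $\fg$ are compact.

\begin{lemma}\label{reduction}
If \eqref{aim} holds for reduced weakly commutative pairs, it holds for all weakly
commutative pairs.
\end{lemma}

\begin{proof}
For $Z\in\fn\cap\fk$, the operator $\ad Z$ is nilpotent and semisimple, hence zero.
So $\fn\cap\fk$ is a central ideal contained in $\fk$. Dividing by it affects
neither weak commutativity nor \eqref{aim}, and gives $\fn\cap\fk=0$.

Write $\fg=\fs\oplus\fg'$, where $\fs$ is the sum of the simple ideals and
$\fg'\supset\fn$ is its centralizer. Being compact, $K$ preserves some Cartan
decomposition $\fs=\fs_+\oplus\fs_-$, and then $\fk\subset\fs_+\oplus\fg'$. Replace
$\fg$ by the real form $\fs_+\oplus i\fs_-\oplus\fg'$ of $\fg_\bC$. The new pair is
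reduced. Both weak commutativity and \eqref{aim} depend only on $\fg_\bC$,
$\fk_\bC$ and $K$.
\end{proof}

For $\xi\in\fg^*$ put $\om(X,Y)=\xi([X,Y])$, and let $\fa^\perp$ denote the
$\om$-orthogonal of a subspace $\fa$ of $\fg$. In particular, $\fn^\perp$ is the
subalgebra which stabilizes $\xi_{|\fn}$.

\begin{lemma}\label{structure}
Let $(\fg,K)$ be reduced and weakly commutative. Then
\begin{enumerate}
\item[\rm(i)] $[\fn,[\fn,\fn]]=0$;
\item[\rm(ii)] $\fn/[\fn,\fn]$ and $\fg/\fn$ have $\fg$-invariant inner products;
\item[\rm(iii)] $\fg=\fk+\fn+\fn^\perp$ for every $\xi\in\fg^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $K$-invariant inner product on $\fg$. Let $\fa$ be $\fn$ or $[\fn,\fn]$, and
let $\fm$ be any $K$-invariant complement of $\fk\oplus\fa$, with orthonormal basis
$\{X_j\}$. For $P\in\fS(\fa)^K$, the polynomial
$$
\Big\{\sum X_j^2,P\Big\}=2\sum X_j\{X_j,P\}
$$
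lies in $\fS(\fm\oplus\fa)$ and vanishes on $\fk^\circ\cong(\fm\oplus\fa)^*$, so it
is zero. Each $\{X_j,P\}$ lies in $\fS(\fa)$, and therefore vanishes. Thus
\begin{equation}\label{invariants}
\{X,P\}=0\qquad\text{for }X\in\fk\oplus\fm,\ P\in\fS(\fa)^K.
\end{equation}
Taking for $P$ the sum of the squares of an orthonormal basis of $\fa$, we find that
$\fk\oplus\fm$ acts on $\fa$ by skew-symmetric operators.

(i) Take $\fa=[\fn,\fn]$, and $\fm$ containing the orthogonal complement $\fv$ of
$\fa$ in $\fn$. The elements of $\fv$ act on $\fa$ by operators which are
skew-symmetric and nilpotent, hence zero. Since $\fv$ generates $\fn$, (i) follows.

(ii) Take $\fa=\fn$. On $\fn/[\fn,\fn]$ the action of $\fk\oplus\fm$ is
skew-symmetric and that of $\fn$ is trivial, which proves the first assertion. The
radical $\fr$ satisfies $[\fg,\fr]\subset\fn$, so $\fg/\fn$ is the direct sum of a
Levi subalgebra and of the center $\fr/\fn$. Suppose that the Levi subalgebra has a
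noncompact simple summand. This summand has no nontrivial orthogonal representation,
so it acts trivially on $\fn/[\fn,\fn]$, hence on $[\fn,\fn]$ by (i). It also acts
trivially on $\fr/\fn$. By complete reducibility it centralizes $\fr$, so it is an
ideal of $\fg$, which is excluded. Hence $\fg/\fn$ is a compact Lie algebra.

(iii) Take $\fa=\fn$ and $X\in\fm$. Invariant polynomials separate the orbits of a
compact group, so by \eqref{invariants} the flow of $X$ on $\fn^*$ preserves each
$K$-orbit. Hence some $Z\in\fk$ has the same effect as $X$ on $\xi_{|\fn}$, that is,
$X-Z\in\fn^\perp$.
\end{proof}

\begin{lemma}\label{generic}
If $(\fg,K)$ is weakly commutative, then $\om(\fk^\perp,\fk^\perp)=0$ for all $\xi$
in a dense subset of $\fk^\circ$.
\end{lemma}

\begin{proof}
Let $\fp$ be a $K$-invariant complement of $\fk$, so that $\fk^\circ\cong\fp^*$, and
let $P_1,\dots,P_N$ be real generators of $\fS(\fp)^K$. The level sets of
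$(P_1,\dots,P_N)$ on $\fp^*$ are the $K$-orbits. On the dense open set where this
map has maximal rank, the constant rank theorem shows that the vectors $(dP_j)_\xi$
span the annihilator in $\fp$ of the tangent space $\fk\cdot\xi$. There $\fk^\perp$,
which is the annihilator of $\fk\cdot\xi$ in $\fg$, is spanned by $\fk$ and the
$(dP_j)_\xi$. Now $\om(\fk,\fk^\perp)=0$ by definition, and
$\om((dP_i)_\xi,(dP_j)_\xi)=\{P_i,P_j\}(\xi)=0$.
\end{proof}

\section{Polarizations and characters}\label{sect:pol}

Let $W$ be a real Euclidean space with a skew-symmetric form
$\om=\lan J\cdot,\cdot\ran$. Extend both forms bilinearly to $W_\bC$. Let $W_a$,
$a\in\bR$, be the eigenspaces of the Hermitian operator $iJ$, and put
$W^+=\sum_{a\ge0}W_a$.

\begin{lemma}\label{linear}
The subspace $W^+$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It is its own $\om$-orthogonal.
\item[\rm(ii)] For $Y\in W^+$ we have $i\om(Y,\overline Y)\ge0$, with equality only
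if $\om(Y,W)=0$.
\item[\rm(iii)] It is invariant under every operator on $W$ which is skew-symmetric
for both $\lan\cdot,\cdot\ran$ and $\om$.
\item[\rm(iv)] If $W$ is a Lie algebra, $\lan\cdot,\cdot\ran$ is invariant and $\om$
is a cocycle, then $W^+$ is a subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\overline{W_a}=W_{-a}$ and $i\om(Y,Y')=a\lan Y,Y'\ran$ for $Y\in W_a$. This
gives (i) and (ii). An operator as in (iii) commutes with $J$. In the case of (iv),
\begin{multline*}
\lan J[X,Y]-[JX,Y]-[X,JY],Z\ran\\
=\om([X,Y],Z)+\om([Y,Z],X)+\om([Z,X],Y)=0.
\end{multline*}
So $J$ is a derivation, and $[W_a,W_b]\subset W_{a+b}$.
\end{proof}

\begin{proposition}\label{polarization}
Let $(\fg,K)$ be reduced and weakly commutative, and let $\xi\in\fk^\circ$ be such
that $\om(\fk^\perp,\fk^\perp)=0$. Then some subalgebra $\fh$ of $\fg_\bC$ satisfies
\eqref{transversal}.
\end{proposition}

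\begin{proof}
Put $\fl=\fn^\perp$. By Lemma \ref{structure}\,(i) and the definition of $\fl$, the
form $\om$ descends to
$$
W_1=\fn/[\fn,\fn]\qquad\text{and}\qquad W_2=\fl/(\fl\cap\fn)\subset\fg/\fn.
$$
Give these spaces the inner products of Lemma \ref{structure}\,(ii). Let
$\fh_1\subset\fn_\bC$ and $\fh_2\subset\fl_\bC$ be the inverse images of $W_1^+$ and
$W_2^+$, and put $\fh=\fh_1+\fh_2$.

The space $\fh_1$ is a subalgebra because it contains $[\fn,\fn]$, and $\fh_2$ is one
by Lemma \ref{linear}\,(iv). By the Jacobi identity, $\fl$ acts on $\fn$ by
operators skew-symmetric for $\om$, so it normalizes $\fh_1$ by Lemma
\ref{linear}\,(iii). Hence $\fh$ is a subalgebra. Moreover $\om(\fh,\fh)=0$, by
Lemma \ref{linear}\,(i) and because $\om(\fn,\fl)=0$.

Let $\alpha$ be a linear functional on $\fg_\bC$ vanishing on $\fh+\fk_\bC$. We must
show that $\alpha=0$. Now $\fh_2$ contains both $\fg^\perp$ and $\fn\cap\fl$, which
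are the radicals of $\om$ on $\fg$ and on $\fn$. Therefore $\alpha=\om(X,\cdot)$ for
some $X\in\fg_\bC$, and $\alpha$ agrees on $\fn$ with $\om(X_1,\cdot)$ for some
$X_1\in\fn_\bC$. Then $X_2=X-X_1\in\fl_\bC$. As $\om(\fn,\fl)=0$, each $X_j$ is
$\om$-orthogonal to $\fh_j$, and so $X_j\in\fh_j$ by Lemma \ref{linear}\,(i). Since
$\alpha$ vanishes on $\fk$, both $X$ and $\overline X$ lie in $(\fk^\perp)_\bC$.
Hence
$$
0=i\om(X,\overline X)=i\om(X_1,\overline{X_1})+i\om(X_2,\overline{X_2}).
$$
By Lemma \ref{linear}\,(ii), $\om(X_1,\fn)=0$ and $\om(X_2,\fl)=0$. So $\alpha$
vanishes on $\fk+\fn+\fl$, which is $\fg$ by Lemma \ref{structure}\,(iii).
\end{proof}

We can now prove the theorem of \cite{R}.

\begin{theorem}\label{rybnikov}
If $(\fg,K)$ is weakly commutative, then $[\fU^K,\fU^K]\subset\fU\,\fk$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may assume that the pair is reduced. Suppose that
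$D_1,D_2\in\fU^K$ and $C=[D_1,D_2]\notin\fU\,\fk$. Choose a representative of $C$
modulo $\fU\,\fk$ of least order $m$. Its principal symbol $\sigma$ does not vanish
identically on $\fk^\circ$. By Lemma \ref{generic} and Proposition
\ref{polarization}, there are $\xi\in\fk^\circ$ with $\sigma(\xi)\ne0$ and a
subalgebra $\fh$ satisfying \eqref{transversal}.

Let $Y_1,\dots,Y_r\in\fh$ be a basis of a complement of $\fk_\bC$ in $\fg_\bC$. By
the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials $Y^\beta$ form a basis
of both $\fU/\fU\,\fk$ and $\fU(\fh)/\fU(\fh)(\fh\cap\fk_\bC)$, so these two
$\fh$-modules coincide. For $t\in\bR$, the character of $\fU(\fh)$ defined by $t\xi$
vanishes on $\fU(\fh)(\fh\cap\fk_\bC)$. It therefore gives a linear functional
$\ph_t$ on $\fU$ with $\ph_t(1)=1$ and
\begin{equation}\label{functional}
\ph_t(YD)=t\xi(Y)\ph_t(D),\qquad \ph_t(DZ)=0\qquad(Y\in\fh,\ Z\in\fk,\ D\in\fU).
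\end{equation}
Since $\fU=\fU(\fh)+\fU\,\fk$, every solution of \eqref{functional} is a multiple of
$\ph_t$. If $D'\in\fU^K$, then $D'$ commutes with $\fk$, so $D\mapsto\ph_t(DD')$ is a
solution. Hence $\ph_t(DD')=\ph_t(D)\ph_t(D')$, and in particular $\ph_t(C)=0$ for
all $t$.

On the other hand, $C\equiv\sum_{|\beta|\le m}c_\beta Y^\beta$ modulo $\fU\,\fk$, and
$$
\ph_t(C)=\sum_{|\beta|\le m}c_\beta\,t^{|\beta|}\prod_j\xi(Y_j)^{\beta_j}
=\sigma(\xi)\,t^m+\text{lower powers of }t.
$$
This is a contradiction.
\end{proof}

\begin{corollary}\label{pair}
If $(G,K,\tau)$ is a commutative triple and $G/K$ is connected, then $(G,K)$ is a
Gelfand pair and $G$ is unimodular.
\end{corollary}

\begin{proof}
By Proposition \ref{symbols} and Theorem \ref{rybnikov},
$[\fU^K,\fU^K]\subset\fU\,\fk$. Since $\fU\,\fk$ annihilates functions on $G/K$,
condition (ii) of Theorem \ref{equivalence} holds for the trivial representation.
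So $(G,K)$ is a Gelfand pair. Evaluating $f*f'=f'*f$ at $e$, for bi-$K$-invariant
$f,f'\in C_c(G)$, shows that the modular function, which is bi-$K$-invariant, is
equal to $1$.
\end{proof}

\section{Locally compact groups}\label{sect:lc}

\begin{corollary}
Corollary \ref{pair} holds for every locally compact group $G$.
\end{corollary}

\begin{proof}
The space $G/G_eK$ is both connected and totally disconnected, so $G=G_eK$ and
$G/G_e$ is compact. By the Gleason--Yamabe theorem \cite[Sect.~4.6]{MZ}, every
neighborhood of $e$ then contains a compact normal subgroup $N$ such that $G/N$ is a
Lie group. If $N$ is small enough, $\tau$ is trivial on $K\cap N$, because the
unitary group of $V_\tau$ has no small subgroups. The convolution algebra of the
triple $(G/N,KN/N,\tau)$ is then a subalgebra of that of $(G,K,\tau)$. By Corollary
\ref{pair}, the bi-$KN$-invariant integrable functions commute. Every
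$f\in L^1(K\backslash G/K)$ is the limit of its averages over $N$ as $N$ shrinks, so
$(G,K)$ is a Gelfand pair. Unimodularity follows as before.
\end{proof}

Connectedness of $G/K$ is needed even for finite groups. Let $G=S_4$, let $K$ be its
normal subgroup of order $4$, and let $\tau$ be a nontrivial character of $K$. The
induced representation is the sum of the two irreducible representations of
dimension $3$, so the triple is commutative. But $L^1(K\backslash G/K)$ is the group
algebra of $S_3$.

\end{document}
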